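\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\h}{{\cal H}}
\newcommand{\X}{{\cal X}}
\newcommand{\oo}{{\cal O}}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\tX}{\tilde{\cal X}}
\newcommand{\tH}{\tilde{\cal H}}
\newcommand{\tO}{\tilde{\cal O}}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{A subfactor is determined by its weak Riemannian
manifold\footnote{2020 MSC. Primary 46L37, 58B20; Secondary 46L10, 53C24, 53C30.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
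\noindent Let $N\subset M$ be a proper inclusion of II$_1$ factors. The trace turns the quotient $U_M/U_N$ of the unitary groups into a weak Riemannian manifold, modelled for finite index by the orbit of the Jones projection. We prove that this manifold, regarded only as a metric space, is a complete invariant of the inclusion up to isomorphism or anti-isomorphism. Every surjective isometry between two such spaces is, after a translation, induced by a linear or conjugate-linear $*$-isomorphism of the inclusions. This holds more generally for every proper diffuse von Neumann subalgebra $N$ of $M$. Thus the index and the principal graph of a subfactor, and the orbit equivalence class of a free ergodic action, are metric invariants. For subfactors we show further that the inner product and the curvature tensor at a single point already determine the inclusion.

\smallskip
\noindent{\bf Keywords and phrases:} subfactor, Jones projection, homogeneous space, isometry group, curvature tensor, rigidity, Cartan subalgebra.
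\end{abstract}

\section{Introduction}

Let $N\subset M$ be an inclusion of II$_1$ factors with trace $\tau$, and consider the quotient $\oo=U_M/U_N$ of their unitary groups. The subject of this paper is how much of the inclusion can be recovered from the geometry of $\oo$. When the index $[M:N]=\lambda^{-1}$ is finite, $\oo$ can be realized inside the basic construction $M_1$ \cite{jones} as the orbit
$$
\oo(p)=\{upu^*:u\in U_M\}
$$
of the Jones projection $p$, and this orbit is a smooth submanifold of the Grassmannian of $M_1$ \cite{as}.

Andruchow and Larotonda \cite{al} equipped $\oo(p)$ with the weak Riemannian metric given by the trace. They proved that the geodesic distance is complete, and obtained results on the uniqueness and minimality of geodesics. They also found a first link between the geometry and the algebra. The directions in which $\oo(p)$ follows the geodesics of the Grassmannian are described by the condition $x^2\in N$, and $\oo(p)$ is totally geodesic when the index is $2$. Later work on homogeneous spaces of unitary groups has dealt with quotient distances and short curves, see for instance \cite{acl,lar}.

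In finite dimension, the isometries of a normal homogeneous space have been determined by means of Lie theory \cite{oni} and of holonomy theory \cite{or,reg}. For operator algebras there are theorems of Wigner type on the isometries of Grassmannians \cite{gese,mori,qwwy}. Goldbring and Sinclair \cite{gs} showed that the unitary group of a II$_1$ factor, with its $2$-norm and the multiplication by $i$, determines the factor up to isomorphism or anti-isomorphism. We know of no result that recovers a subfactor, or even its index, from the metric space $\oo$. One difficulty is that the tangent space, which is the antihermitian part of the kernel of the expectation onto $N$, is not an algebra, and it contains no nonzero element of $N$.

We prove that the whole inclusion can be recovered. The natural setting is that of a II$_1$ factor $M$ and a diffuse von Neumann subalgebra $N\ne M$, with no assumption on index or separability. Our main result (Theorem \ref{main}) says that every surjective isometry $U_M/U_N\to U_{\tM}/U_{\tN}$ has the form
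$$
uU_N\longmapsto w\,\Psi(u)\,U_{\tN},
$$
where $w\in U_{\tM}$ and $\Psi:M\to\tM$ is a linear or conjugate-linear $*$-isomorphism with $\Psi(N)=\tN$. No smoothness or equivariance is assumed. Hence classifying the manifolds $\oo(p)$ up to isometry is the same problem as classifying finite index subfactors up to isomorphism or anti-isomorphism (Corollary \ref{subfactors}). We obtain the full isometry group, and find that the manifold of a subfactor is a symmetric space exactly when the index is $2$ (Corollary \ref{group}). For Cartan subalgebras we get a complete metric invariant of orbit equivalence (Corollary \ref{oe}). When $N$ is a factor there is also an infinitesimal version (Theorem \ref{curv}): one tangent space, with its inner product and its curvature, determines the inclusion.

The passage from an isometry to its differential is in the spirit of the theorem of Myers and Steenrod \cite{ms}. The main work is to show that a linear map which preserves curvature carries the corners cut by projections of $N$ onto corners cut by projections of $\tN$ (Theorem \ref{corners}). We start from two observations. Flat planes are spanned by commuting elements, and an entry of a block matrix involves at most two indices. From them we derive a triple commutator identity valid in all of $\tM$, which forces the images of orthogonal corners to have orthogonal supports. The isomorphism is then produced by Dye's theorem \cite{dye}.

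\medskip

The paper is organized in the following way. Section 2 describes the minimal curves of $\oo$, without assuming that they are smooth. In Section 3 we read the curvature off the distance, and construct the differential of an isometry. Section 4 contains the theorem on corners. In Section 5 we determine the isometries and draw the consequences. Section 6 treats the curvature tensor of a subfactor.

\section{Minimal curves in $U_M/U_N$}

We call $N\subset M$ {\it admissible} if $M$ is a II$_1$ factor and $N\ne M$ is a unital von Neumann subalgebra without minimal projections. All inclusions below are admissible. Let $E:M\to N$ be the trace preserving expectation, and let $M_{ah}$ be the set of antihermitian elements of $M$. Put
$$
P=I-E,\qquad \X=\ker E,\qquad \h=\X\cap M_{ah},\qquad \langle x,y\rangle=\tau(y^*x).
$$
Then $\X=\h+i\h$ is an $N$-bimodule, and $\h$ is the tangent space of $\oo=U_M/U_N$ at the base point $o=U_N$. We regard a unitary $u\in U_M$ also as the translation $vo\mapsto uvo$ of $\oo$. The following facts will be used.

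\begin{enumerate}
\item For $u\in U_M$ let $\rho(u)=\tau(\arccos^2(\re u))^{1/2}$. Then $\rho(u^*v)$ is the geodesic distance of $U_M$ for the $2$-norm. It is bi-invariant and equivalent to $\|u-v\|_2$ \cite[Section 3]{acl}. For $x\in M_{ah}$ one has $\rho(e^x)\le\|x\|_2$, with equality if and only if $\|x\|\le\pi$.
\item The geodesic distance of the invariant metric on $\oo$ given by $\langle\ ,\ \rangle$ on $\h$ is \cite[Section 4]{acl}
\begin{equation}\label{dist}
d(uo,vo)=\inf_{w\in U_N}\rho(u^*vw).
\end{equation}
For a subfactor of finite index $\lambda^{-1}$, the distance of $\oo(p)$ studied in \cite{al} is $d_M=\sqrt{2\lambda}\,d$, by \cite[Lemma 3.3]{al}.
\item By the inverse function theorem, $\h\times N_{ah}\ni(z,k)\mapsto e^ze^k$ is an analytic chart of $U_M$ around $1$, for the norm topology.
\end{enumerate}

We need to know that short geodesics minimize among all curves. Related results, also based on convexity, are in \cite{al,acl} and, for matrices, in \cite{lar}. The size of the radius is of no importance here.

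\begin{lem}\label{short}
Let $x\in\h$ with $\|x\|\le1$. Then $d(o,e^xo)=\|x\|_2$. If $y\in M_{ah}$ satisfies $e^yo=e^xo$ and $\|y\|_2\le\|x\|_2$, then $y=x$.
\end{lem}
\begin{proof}
The function $h=\arccos^2$ is convex on $[-1,1]$, because $h'(\cos t)=-2t/\sin t$. Take $w\in U_N$, and put $a=\re e^x=\cos|x|$ and $b=\re(e^xw)$. Integrate $h(t)-h(s)\ge h'(s)(t-s)$ against the positive measure $\phi\otimes\psi\mapsto\tau(\phi(a)\psi(b))$. This gives Klein's inequality $\tau(h(b))-\tau(h(a))\ge\tau(h'(a)(b-a))$. Since $h'(a)e^x=-2(|x|\cot|x|+x)$ and $E(x)=0$, we get
\begin{align*}
\rho(e^xw)^2-\|x\|_2^2&\ge2\re\tau\big((|x|\cot|x|+x)(1-w)\big)\\
&=\tau\big((|x|\cot|x|)\,|1-w|^2\big)\ge\tfrac12\|1-w\|_2^2 .
\end{align*}
The first assertion follows. If $e^y=e^xw$ and $\|y\|_2\le\|x\|_2$, the inequality gives $w=1$ and $\rho(e^y)=\|y\|_2$. Thus $\|y\|\le\pi$ and $e^y=e^x$, so $y=x$.
\end{proof}

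The image of a geodesic under an isometry is not known beforehand to be smooth, so we need a converse for arbitrary minimal curves.

\begin{lem}\label{minimal}
Let $\gamma:[0,1]\to\oo$ satisfy $\gamma(0)=o$ and $d(\gamma(s),\gamma(t))=L|s-t|$ for all $s,t$. Then there is $x\in\h$ such that $\gamma(t)=e^{tx}o$ for $0\le t\le1/\pi$.
\end{lem}
\begin{proof}
We pass to the tracial ultrapowers $N^\omega\subset M^\omega$ along a free ultrafilter on $\mathbb N$. Unitaries lift to sequences of unitaries, and $\rho((u_n))=\lim_\omega\rho(u_n)$. Hence $\oo$ embeds isometrically in $U_{M^\omega}/U_{N^\omega}$. In the latter space the infimum (\ref{dist}) is attained, as one sees by choosing $w_n$ within $1/n$ of the infimum in the $n$-th coordinate.

Fix $t\in(0,1)$. There are then $a,b\in M^\omega_{ah}$ with
$$
\|a\|_2=\|b\|_2=L,\qquad e^{ta}o=\gamma(t),\qquad e^{ta}e^{(1-t)b}o=\gamma(1).
$$
Consider the curve equal to $e^{sa}o$ on $[0,t]$ and to $e^{ta}e^{(s-t)b}o$ on $[t,1]$. It is $L$-Lipschitz and its endpoints are at distance $L$, so all its subarcs are minimal. For small $s>0$ this yields
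\begin{align*}
2sL&\le\rho(e^{sa}e^{sb})=s\|a+b\|_2+O(s^2),\\
sL&\le\rho(e^{sa}e^{-sE(a)})=s\|a-E(a)\|_2+O(s^2).
\end{align*}
Therefore $a=b$ and $E(a)=0$. Then $e^ao=\gamma(1)$, so $\|a\|_2=L\le\rho(e^a)$ and $\|a\|\le\pi$.

Let $x$ be the element $a$ obtained for $t_0=1/\pi$. For $0<t<t_0$, the same construction applied to $\gamma|_{[0,t_0]}$ gives $y\in M^\omega_{ah}$ with $\|y\|_2=t_0L$, $e^yo=\gamma(t_0)=e^{t_0x}o$ and $\gamma(t)=e^{(t/t_0)y}o$. By Lemma \ref{short} for the ultrapowers, $y=t_0x$. Thus $\gamma(t)=e^{tx}o$ on $[0,t_0]$.

It remains to see that $x\in M$. Write $e^{tx}=u_tw_t$ with $u_t\in U_M$ and $w_t\in U_{N^\omega}$. For small $t\ge0$ the element $E(e^{tx})=E(u_t)w_t$ is invertible, and
$$
e^{tx}E(e^{tx})^{-1}=u_tE(u_t)^{-1}\in M.
$$
The norm derivative of the left side at $t=0$ is $x-E(x)=x$.
\end{proof}

\section{Curvature and the differential of an isometry}

For $x,y\in\h$ put
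$$
K(x,y)=\tfrac14\|[x,y]\|_2^2+\tfrac34\|E[x,y]\|_2^2 .
$$
This is the classical expression for the unnormalized sectional curvature of a normal homogeneous space. It vanishes if and only if $x$ and $y$ commute. We have $K(x,y)=R(x,y,x,y)$, where
\begin{equation}\label{R}
\begin{split}
4R(x,y,z,w)={}&\langle[x,y],[z,w]\rangle+2\langle E[x,y],E[z,w]\rangle\\
&+\langle E[x,z],E[y,w]\rangle-\langle E[y,z],E[x,w]\rangle\\
={}&\big\langle[[x,y],z]+2[E[x,y],z]+[E[x,z],y]-[E[y,z],x],\,w\big\rangle .
\end{split}
\end{equation}
The form $R$ has all the symmetries of a curvature tensor, including the first Bianchi identity. It is therefore obtained from $K$ by the usual polarization. In turn, $K$ is determined by the distance.

\begin{lem}\label{expansion}
For $x,y\in\h$,
$$
d(e^{tx}o,e^{ty}o)^2=t^2\|x-y\|_2^2-\tfrac13t^4K(x,y)+O(t^5).
$$
\end{lem}
\begin{proof}
For small $t$ write $e^{-tx}e^{ty}=e^{z}e^{k}$, with $z\in\h$ and $k\in N_{ah}$ analytic in $t$. Then $z=O(t)$ and $k=O(t^2)$. By Lemma \ref{short} the distance in question is $\|z\|_2$. With $v=y-x$ and $b=[x,y]$, the Baker--Campbell--Hausdorff formula reads
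$$
z+k+\tfrac12[z,k]=tv-\tfrac{t^2}{2}b+\tfrac{t^3}{12}[x+y,b]+O(t^4).
$$
Hence $k=-\frac{t^2}2E(b)+O(t^3)$ and
$$
z=tv-\tfrac{t^2}2P(b)+t^3\big(\tfrac1{12}P[x+y,b]+\tfrac14[v,E(b)]\big)+O(t^4).
$$
Now $v$ is orthogonal to $b$ and to $[v,E(b)]$, while $\langle v,[x+y,b]\rangle=-2\|b\|_2^2$. So $\|z\|_2^2$ has no cubic term, and its coefficient of $t^4$ is $\frac14\|P(b)\|_2^2-\frac13\|b\|_2^2=-\frac13K(x,y)$.
\end{proof}

From now on $\tN\subset\tM$ is a second admissible inclusion, with associated spaces $\tO$, $\tX$, $\tH$. We use the letters $\tau,E,P,o,d,K,R$ for both inclusions. A {\it similarity} of ratio $c>0$ is a bijection $\Phi:\oo\to\tO$ that multiplies distances by $c$. We allow $c\ne1$ because the constant in $d_M=\sqrt{2\lambda}\,d$ depends on the index.

\begin{prop}\label{differential}
Let $\Phi:\oo\to\tO$ be a similarity of ratio $c$ with $\Phi(o)=o$. There is a unique real linear bijection $T:\h\to\tH$ such that $\Phi(e^xo)=e^{Tx}o$ whenever $\|x\|\le1/\pi$. It satisfies
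\begin{equation}\label{T}
\|Tx\|_2=c\|x\|_2,\qquad K(Tx,Ty)=c^2K(x,y).
\end{equation}
Moreover, $\Phi$ is determined by $T$.
\end{prop}
\begin{proof}
For $x\in\h$, the curve $\Phi(e^{tx}o)$ is minimal on any interval $[0,l]$ with $l\|x\|\le1$, by Lemma \ref{short}. By Lemma \ref{minimal} it equals $e^{t\,Tx}o$ on $[0,l/\pi]$, for some $Tx\in\tH$. By Lemma \ref{short}, $Tx$ is determined by the germ of the curve at $0$. The same construction for $\Phi^{-1}$ gives the inverse of $T$. Comparing coefficients in Lemma \ref{expansion}, we find $\|Tx-Ty\|_2=c\|x-y\|_2$ and the identity for $K$. Since $T(0)=0$, the map $c^{-1}T$ preserves inner products, so it is linear.

For the last assertion it suffices to show that $\Phi:\oo\to\oo$ is the identity if $T=I$. Choose $\varepsilon>0$ such that $\|v-1\|<\varepsilon$ implies $vo=e^xo$ for some $x\in\h$ with $\|x\|\le1/\pi$. Let $S$ be the norm interior of $\{u\in U_M:\Phi(uo)=uo\}$. Then $1\in S$. If $u\in S$, the isometry $u^*\Phi u$ fixes $o$ and its associated linear map is $I$, so it fixes $vo$ whenever $\|v-1\|<\varepsilon$. Thus $S$ contains the open $\varepsilon$-ball around each of its points. Since $U_M$ is connected, $S=U_M$.
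\end{proof}

We call $T$ the {\it differential} of $\Phi$. Differentials obey the chain rule, and the differential of $w\in U_N$ is $\Ad w$.

\begin{rem}\label{local}
The construction of $T$ and the proof of (\ref{T}) only use germs of curves at $o$. They apply equally to an isometry between open neighbourhoods of the base points which sends $o$ to $o$.
\end{rem}

\section{Recovering the corners}

\begin{defi}
For a projection $f\in N$ put $\X_f=f\X f$ and $\h_f=f\h f$. We say that $f$ is thick if $\X_f\ne0$, that is, if $fNf\ne fMf$.
\end{defi}

The unit is thick, and so is any projection which majorizes a thick one. A {\it partition} is a finite family of nonzero projections with sum $1$.

\begin{lem}\label{thick}
\begin{enumerate}
\item[(a)] If $f$ is thick, then $\X_f$ generates the algebra $fMf$, and $\X\cap\X_f'=\X_{1-f}$.
\item[(b)] If $f$ is thick and $t_1,\dots,t_n>0$ have sum $1$, then $f$ is a sum of thick projections $f_i$ with $\tau(f_i)=t_i\tau(f)$.
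\item[(c)] If $N$ is a factor, all its nonzero projections are thick.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra generated by $\X_f$ is a bimodule over $fNf+\X_f=fMf$. It is thus a nonzero ideal of the simple algebra $fMf$, hence all of it. Its commutant in $M$ is $\C f+(1-f)M(1-f)$, and (a) follows.

Suppose that $g\ne0$ is not thick, and let $q$ be its central support in $N$. Write $q=\sum v_jv_j^*$ with partial isometries $v_j\in N$ such that $v_j^*v_j\le g$. Then $v_i^*Mv_j\subset gMg\subset N$, so $qMq=Nq$. Hence $q$ is a minimal central projection of $N$, and it is not thick. This proves (c).

For (b), use diffuseness to split $fq$ in the proportions $t_i$, for every minimal central projection $q$ of $N$, and split the rest of $f$ in the same proportions. Let $f_i$ be the sum of the $i$-th pieces. If $f_i$ were not thick, it would lie under a minimal central projection $q$ which is not thick. By construction we would then have $f\le q$, which is impossible.
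\end{proof}

For the rest of the section, $T:\h\to\tH$ is any real linear bijection satisfying (\ref{T}). It multiplies both $\langle\ ,\ \rangle$ and $R$ by $c^2$. Two elements of $\h$ commute if and only if their images do. We extend $T$ to a complex linear, $*$-preserving bijection $\X\to\tX$. For a projection $f\in N$ define
\begin{itemize}
\item $V(f)=T(\X_f)$, and $A(f)=V(f)''\subset\tM$;
\item $z(f)\in A(f)$, the supremum of the left and right supports of the commutators $[a,b]$ with $a,b\in A(f)$;
\item $r(f)$, the smallest projection of $\tN$ which majorizes $z(f)$.
\end{itemize}
If $fg=0$, then $A(f)$ and $A(g)$ commute. By Lemma \ref{thick}(a),
\begin{equation}\label{commutant}
z(f)\ne0\quad\mbox{and}\quad\tX\cap A(f)'=V(1-f)\qquad\mbox{if $f$ is thick.}
\end{equation}
If $f_1,\dots,f_n$ are projections of $N$ with sum $1$, there is an orthogonal decomposition
\begin{equation}\label{blocks}
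\tX=\bigoplus_{i\le j}V_{ij},\qquad V_{ij}=T(f_i\X f_j+f_j\X f_i),
\end{equation}
and $V_{ij}$ commutes with $A(f_k)$ whenever $k\notin\{i,j\}$. We abbreviate $A_i=A(f_i)$ and $z_i=z(f_i)$.

We shall use twice the following property of a factor. If $z,z'\in\tM$ are nonzero projections, $a\in z\tM z$ and $b\in\tM$, then
\begin{equation}\label{schur}
ay=yb\ \mbox{ for all }y\in z\tM z'\quad\Longrightarrow\quad a\in\C z.
\end{equation}
Indeed, for $a'\in z\tM z$ we have $aa'y=a'yb=a'ay$. So $[a,a']\tM z'=0$, and $a$ is central in $z\tM z$.

Two subalgebras of a factor can commute without having orthogonal supports, as in a tensor product. The next lemma excludes this for the noncommutative parts of the algebras $A(f)$.

\begin{lem}\label{triple}
Let $f_1,f_2,f_3$ be mutually orthogonal thick projections. Then
\begin{enumerate}
\item[(a)] $[A_1,[A_2,[A_3,\tM]]]=0$;
\item[(b)] $z_1z_2=0$;
\item[(c)] $A_1z_2=\C z_2$.
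\end{enumerate}
\end{lem}
\begin{proof}
(a) Take $a_1\in T(\h_{f_1})$, $a_2\in A_2$, $a_3\in A_3$. The derivations $\delta_i=[a_i,\cdot\,]$ commute; put $D=\delta_1\delta_2\delta_3$. Consider (\ref{blocks}) with $f_4=1-f_1-f_2-f_3$. Each $V_{ij}$ is annihilated by at least one of the three derivations, so $D(\tX)=0$. Since $\delta_1(\tN)\subset\tX$, the operator $\delta_1D=D\delta_1$ vanishes on $\tN$ as well as on $\tX$. Thus $\delta_1^2\delta_2\delta_3=0$. As $\delta_1$ is skew-adjoint for the trace inner product, $D=0$. So $[a_2,[a_3,\tM]]$ commutes with $T(\h_{f_1})$, and hence with $A_1$.

(b) Note first that
$$
Y\subset A_i'\ \mbox{ and }\ A_iY\subset Y\quad\Longrightarrow\quad z_iY=0,
$$
because $aby=bya=bay$ for $a,b\in A_i$ and $y\in Y$. By (a) this applies to $Y=[A_2,[A_3,\tM]]$ with $i=1$, and gives
\begin{equation}\label{double}
z_1[A_2,[A_3,\tM]]=0.
\end{equation}
Therefore it also applies to $Y=z_1[A_3,\tM]$ with $i=2$, and gives $z_2z_1[A_3,\tM]=0$. From $y[a,y']=[a,yy']-[a,y]y'$ we get $z_2z_1\tM[A_3,\tM]=0$. Since $\tM$ is a factor and $A_3\ne\C$, we conclude that $z_2z_1=0$.

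(c) The hypothesis is symmetric in the indices, so $z_2z_3=0$ and, by (\ref{double}), $z_2[A_1,[A_3,\tM]]=0$. If $y\in z_2\tM z_3$, then $[z_3,y]=-y$. Hence $z_2[a,y]=0$ for $a\in A_1$, that is, $(az_2)y=ya$. Now apply (\ref{schur}).
\end{proof}

So far only the zeros of $K$ have been used. The full tensor relates these algebras to the expectation.

\begin{lem}\label{lie}
Suppose that $1-f$ is thick, and put $\mathfrak l(f)=V(f)\oplus(\tN\cap A(1-f)')$.
\begin{enumerate}
\item[(a)] $\mathfrak l(f)$ is a Lie subalgebra of $\tM$.
\item[(b)] If $f=f_1+f_2$ with $f_1,f_2$ thick, then $z_1\tM z_2\subset\mathfrak l(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{commutant}), $\mathfrak l(f)$ consists of the elements $y$ such that both $y$ and $E(y)$ commute with $A(1-f)$. In particular it is a bimodule over $\tN\cap A(1-f)'$.

(a) It suffices to show that $E[v,w]$ commutes with $a$, for $v,w\in T(\h_f)$ and $a\in T(\h_{1-f})$. Since $a$ commutes with $v$ and $w$, formula (\ref{R}) gives
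$$
R(v,w,a,y)=\tfrac12\langle[E[v,w],a],y\rangle,\qquad y\in\tH.
$$
The same formula holds for the preimages under $T$. There the right side is zero, because $E[\h_f,\h_f]\subset fNf$. Hence $[E[v,w],a]$, which belongs to $\tH$, is orthogonal to $\tH$ and so vanishes.

(b) Put $f_3=1-f$ and take $y\in z_1\tM z_2$. Since $z_1z_2=0$, we have $y=-[z_1,[z_2,y]]$, so $y\in A_3'$ by Lemma \ref{triple}(a). Moreover, $y$ is orthogonal to every element that commutes with $z_1$ or with $z_2$. This includes the summands $V_{13}$, $V_{23}$ and $V_{33}$ of (\ref{blocks}). Therefore $P(y)\in V(f)$, and $E(y)=y-P(y)\in A_3'$.
\end{proof}

We can now pass from supports in $\tM$ to supports in $\tN$. This step depends on the diffuseness of $\tN$.

\begin{lem}\label{orthogonal}
If $f_1,g$ are orthogonal and $f_1$, $g$, $1-f_1-g$ are thick, then $r(f_1)r(g)=0$.
\end{lem}
\begin{proof}
Write $1-f_1-g$ as a sum of two thick projections, and let $f_2$ be one of them. Put $f=f_1+f_2$ and $r=r(g)$. Take $y\in z_1\tM z_2$, $y'\in z_2\tM z_1$ and $b=[y,y']$. By Lemma \ref{lie}, $P(b)\in V(f)$. By Lemma \ref{triple}, $P(b)z(g)\in\C z(g)$ and $bz(g)=0$. So there is a scalar $\alpha$ with $(E(b)-\alpha)z(g)=0$. The kernel projection of $E(b)-\alpha$ lies in $\tN$, hence $(E(b)-\alpha)r=0$.

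Let $n\in r\tN r$ have trace zero. Then
$$
\tau\big(y'(ny-yn)\big)=\tau(bn)=\tau(E(b)n)=\alpha\tau(n)=0.
$$
Since $y'$ is arbitrary, $(z_1nz_1)y=y(z_2nz_2)$. Since $y$ is arbitrary, (\ref{schur}) shows that $z_1nz_1\in\C z_1$.

The diffuse algebra $r\tN r$ contains a unitary $u$ with $\tau(u^k)=0$ for all $k\ne0$. Thus $z_1u^kz_1=\alpha_kz_1$ for $k\ge1$, where $\alpha_k=\tau(z_1u^k)/\tau(z_1)\to0$ by Bessel's inequality. With $m=rz_1r$ we obtain
$$
\langle u^kmu^{*k},m\rangle=\|z_1u^kz_1\|_2^2\to0.
$$
By the mean ergodic theorem, $m$ is orthogonal to the fixed vectors of $\Ad u$ in $L^2(r\tM r)$. One of these is $r$, so $\tau(m)=0$. Hence $z_1\le1-r$, and $r(f_1)\le1-r$.
\end{proof}

\begin{lem}\label{support}
If $f$ and $1-f$ are thick, then $V(f)\subset\tX_{r(f)}$.
\end{lem}
\begin{proof}
Put $r=r(f)$, and let $y=Tx\in\tH$ satisfy $ryr=0$. We claim that $y$ is orthogonal to $V(f)$.

For $v,w\in T(\h_f)$ we have $P[v,w]\in V(f)$ by Lemma \ref{lie}(a), so $E[v,w]\in A(f)$. All commutators of elements of $A(f)$ lie in $r\tM r$. Therefore
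$$
4R(v,w,v,y)=\big\langle[[v,w],v]+3[E[v,w],v],\,y\big\rangle=0.
$$
Going back to $\h$, we get $R(v_0,w_0,v_0,x)=0$ for all $v_0,w_0\in\h_f$. By (\ref{R}), $x$ may be replaced here by $fxf$. The choice $w_0=fxf$ gives $K(v_0,fxf)=0$. So $fxf$ commutes with $\X_f$, and $fxf=0$ by Lemma \ref{thick}(a). Thus $x$ is orthogonal to $\X_f$, which proves the claim.

For $v\in T(\h_f)$, apply the claim to $y=v-rvr$. It gives $\|y\|_2^2=\langle y,v\rangle=0$.
\end{proof}

\begin{teo}\label{corners}
Let $T$ satisfy (\ref{T}), and let $f$ and $1-f$ be thick. There is a unique projection $\theta(f)\in\tN$ with $T(\X_f)=\tX_{\theta(f)}$. For all $x\in\X$,
\begin{equation}\label{jordan}
T(fxf)=\theta(f)T(x)\theta(f),\qquad T(fx+xf)=\theta(f)T(x)+T(x)\theta(f).
\end{equation}
The map $\theta$ sends each partition into two or more thick projections to a partition.
\end{teo}
\begin{proof}
Write $f=f_1+f_2+f_3$ and $1-f=g_1+g_2+g_3$ with thick summands. Then $V(f)=\sum_{i<j}V(f_i+f_j)$, and similarly for $1-f$. By Lemma \ref{orthogonal}, every $r(f_i+f_j)$ is orthogonal to every $r(g_k+g_l)$. Put $\theta(f)=\bigvee_{i<j}r(f_i+f_j)$. By Lemma \ref{support},
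$$
V(f)\subset\tX_{\theta(f)},\qquad V(1-f)\subset\tX_{1-\theta(f)}.
$$
The two corners on the right commute, so both inclusions are equalities by (\ref{commutant}). By Lemma \ref{thick}(a), $V(f)$ generates $\theta(f)\tM\theta(f)$. Hence $\theta(f)$ is unique, $\theta$ is increasing, and $\theta(1-f)=1-\theta(f)$. In particular $\theta$ preserves orthogonality.

The map $x\mapsto fxf$ is the orthogonal projection of $\X$ onto $\X_f$, which gives the first identity in (\ref{jordan}). The second follows from $fx+xf=x+fxf-(1-f)x(1-f)$.

Finally, let $(e_i)$ be a partition into two or more thick projections, and put $q=1-\sum\theta(e_i)$. Summing (\ref{jordan}) over $i$ shows that the projection $q$ anticommutes with $\tX$. Then $q\tX=0$, and $q=0$ because $\tX$ generates $\tM$.
\end{proof}

\section{The isometries of $U_M/U_N$}

By a {\it real isomorphism} of the inclusions we mean a linear or conjugate-linear $*$-isomorphism $\Psi:M\to\tM$ with $\Psi(N)=\tN$. The conjugate-linear ones correspond to linear anti-isomorphisms, through $x\mapsto\Psi(x^*)$. A real isomorphism preserves $\rho$, so $uo\mapsto\Psi(u)o$ is an isometry. To prove the converse we use two classical theorems.
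\begin{enumerate}
\item A bijection between the projection lattices of two II$_1$ factors which preserves orthogonality in both directions extends to a Jordan $*$-isomorphism (Dye \cite{dye}). This is an isomorphism or an anti-isomorphism \cite{kadison}.
\item The unitary group of a II$_1$ factor is generated by the symmetries $s_e=1-2e$, with $e$ a projection (Broise \cite{broise}).
\end{enumerate}
Note also that only scalar unitaries act trivially on $\oo$. Indeed, such a unitary $w$ lies in $U_N$, and its differential $\Ad w$ fixes $\h$, which generates $M$.

\begin{teo}\label{main}
Let $N\subset M$ and $\tN\subset\tM$ be admissible, and let $\Phi:\oo\to\tO$ be a similarity. Choose $w\in U_{\tM}$ with $\Phi(o)=wo$. Then there is a unique real isomorphism $\Psi$ of the inclusions such that
$$
\Phi(uo)=w\,\Psi(u)\,o\qquad\mbox{for all }u\in U_M.
$$
In particular $\Phi$ is an isometry.
\end{teo}
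\begin{proof}
We may assume $w=1$. We claim that for each partition $(e_1,\dots,e_n)$ in $M$, with $n\ge3$, there is a unique partition $(\tilde e_1,\dots,\tilde e_n)$ in $\tM$ such that
\begin{equation}\label{conj}
\Phi\,s_{e_i}\,\Phi^{-1}=s_{\tilde e_i}\qquad\mbox{as maps of }\tO.
\end{equation}
By Lemma \ref{thick}(b) there is a partition $(f_i)$ into thick projections of $N$ with $\tau(f_i)=\tau(e_i)$. Choose $u\in U_M$ with $e_i=uf_iu^*$ for all $i$, and $\tilde u\in U_{\tM}$ with $\Phi(uo)=\tilde uo$. The similarity $\Phi'=\tilde u^*\Phi u$ preserves the base points. Let $T$ be its differential, and let $\theta$ be given by Theorem \ref{corners}. By (\ref{jordan}),
$$
T(s_{f_i}xs_{f_i})=s_{\theta(f_i)}T(x)s_{\theta(f_i)}.
$$
So $\Phi's_{f_i}$ and $s_{\theta(f_i)}\Phi'$ have the same differential, and they coincide by Proposition \ref{differential}. Thus $\tilde e_i=\tilde u\theta(f_i)\tilde u^*$ satisfies (\ref{conj}).

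If $(\hat e_i)$ is another solution, then $\hat e_i\in\{\tilde e_i,1-\tilde e_i\}$, because only scalars act trivially. Suppose for instance that $\hat e_1=1-\tilde e_1$. Then $\hat e_2\le\tilde e_1$. But neither $\tilde e_2$ nor $1-\tilde e_2\ge\tilde e_3$ lies under $\tilde e_1$. This proves the claim.

We show next that $\tilde e_i$ depends only on $e_i$. Since $s_{e+g}=s_es_g$ for orthogonal $e,g$, uniqueness implies that the correspondence is compatible with merging members of a partition, as long as at least three remain. Fix a projection $e\ne0,1$. For a projection $g$ with $0\ne g\lneq1-e$, let $\tilde e(g)$ be the image of $e$ computed in the partition $(e,g,1-e-g)$. If $g$ and $g'$ commute, a common refinement shows that $\tilde e(g)=\tilde e(g')$. For arbitrary $g,g'$, choose $0\ne h\le g$ with $\tau(h)<\tau(g')$, and put $h'=g'\wedge(1-h)\ne0$. Consecutive terms of $g,h,h',g'$ commute, so again $\tilde e(g)=\tilde e(g')$.

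Setting $\tilde0=0$ and $\tilde1=1$, we have a well defined map $e\mapsto\tilde e$ on all projections of $M$. It preserves orthogonality. For the pair $e,1-e$ this is seen by splitting both members in two, and for other pairs it is immediate. The same construction for $\Phi^{-1}$ gives the inverse map. By Dye's theorem there is a linear or conjugate-linear $*$-isomorphism $\Psi:M\to\tM$ with $\Psi(e)=\tilde e$.

By (\ref{conj}), $\Phi u=\Psi(u)\Phi$ for every symmetry $u$, and by Broise's theorem this holds for all $u\in U_M$. Evaluating at $o$ gives $\Phi(uo)=\Psi(u)o$. Comparing the stabilizers of the base points gives $\Psi(U_N)=U_{\tN}$, so $\Psi(N)=\tN$.

For uniqueness, let $\Psi$ be a real automorphism which induces the identity of $\oo$. Then $\Psi(u)$ and $u$ act in the same way, so $\Psi(e)\in\{e,1-e\}$ for every projection $e$. Since $\Psi$ preserves their traces, it fixes all projections of trace less than $1/2$. Hence it fixes all selfadjoint elements. The map $x\mapsto x^*$ is not multiplicative, so $\Psi$ is the identity.
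\end{proof}

An isometry for the distances $d_M=\sqrt{2\lambda}\,d$ is a similarity for the distances $d$. This gives the classification of the manifolds of \cite{al}.

\begin{coro}\label{subfactors}
The orbits of the Jones projections of two proper finite index subfactors are isometric for their geodesic distances if and only if the subfactors are isomorphic or anti-isomorphic. In particular the index and the principal graphs are metric invariants.
\end{coro}

The metric space is a strictly finer invariant than the standard invariant. There are uncountably many non-isomorphic hyperfinite subfactors of index $6$ with the same standard invariant \cite{bnp}, and they yield uncountably many non-isometric orbits.

Let ${\rm Aut}_{\mathbb R}(N\subset M)$ denote the group of real automorphisms of the inclusion. As usual, $\oo$ is called {\it symmetric} if some isometry fixes $o$ and has differential $-I$.

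\begin{coro}\label{group}
Let $N\subset M$ be admissible.
\begin{enumerate}
\item[(a)] The stabilizer of $o$ in the isometry group of $\oo$ is ${\rm Aut}_{\mathbb R}(N\subset M)$. The translations form a normal subgroup $U_M/\mathbb T$ of the isometry group, with quotient ${\rm Aut}_{\mathbb R}(N\subset M)/\Ad U_N$.
\item[(b)] $\oo$ is symmetric if and only if $N$ is the fixed algebra of an automorphism of $M$ of order $2$. For a subfactor this means $[M:N]=2$.
\end{enumerate}
\end{coro}
\begin{proof}
Part (a) follows directly from the theorem. An automorphism of order $2$ with fixed algebra $N$ equals $-I$ on $\h$, so it makes $\oo$ symmetric. Conversely, if $\oo$ is symmetric, there is a real automorphism $\Psi$ with $\Psi|_\h=-I$.

Suppose that $\Psi$ is conjugate-linear. Then $\Psi(x)=x^*$ on $\X$, and so $\Psi(f)x=xf$ for all $x\in\X$ and all projections $f\in N$. Take $f\ne1$ thick. Letting $x$ run over $\X_f$ gives $\Psi(f)\ge f$, and comparing traces gives $\Psi(f)=f$. Then $f$ commutes with $\X$, hence with $M$, which is absurd.

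So $\Psi$ is linear and equals $-I$ on $\X$. For $n\in N$ this gives $(\Psi(n)-n)\X=0$, whence $\Psi(n)=n$. Thus $\Psi$ has order $2$ and fixed algebra $N$. The statement on the index is Goldman's theorem and its converse \cite{jones}.
\end{proof}

\begin{coro}\label{oe}
To a free ergodic measure preserving action of a countably infinite group $\Gamma$ on a standard probability space $\Omega$, associate the metric space $U_{L^\infty(\Omega)\rtimes\Gamma}/U_{L^\infty(\Omega)}$. Two such actions are orbit equivalent if and only if their metric spaces are isometric.
\end{coro}
\begin{proof}
The map $\sum a_gu_g\mapsto\sum\bar a_gu_g$ is a conjugate-linear automorphism of the inclusion. So by Theorem \ref{main} the spaces are isometric exactly when the inclusions are isomorphic. By Singer's theorem \cite{singer}, this is orbit equivalence.
\end{proof}

Since no separability was needed, the theorem applies to ultraproducts and yields a stability statement.

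\begin{coro}
Given $C$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If two proper subfactors of index at most $C$ have spaces $(\oo,d)$ at Gromov--Hausdorff distance less than $\delta$, then their indices differ by less than $\varepsilon$.
\end{coro}
\begin{proof}
Otherwise take a sequence of counterexamples with $\delta\to0$. The metric ultraproducts of the two sequences of spaces are then isometric. As in the proof of Lemma \ref{minimal}, they are the spaces of the ultraproduct inclusions. By Theorem \ref{main} these two inclusions have the same index. On the other hand, a subfactor of index at most $C$ has a Pimsner--Popa basis $(m_j)$ with at most $C+1$ elements and $\sum m_jm_j^*=[M:N]$ \cite{pp}. Such bases pass to the ultraproduct, so the index of the ultraproduct is the limit of the indices. This is a contradiction.
\end{proof}

\begin{rem}
Some hypothesis on $N$ is necessary in Theorem \ref{main}. For $N=\C$, the inversion $u\mathbb T\mapsto u^*\mathbb T$ is an isometry of $U_M/\mathbb T$ which fixes $o$. It reverses products, so it is not induced by a real automorphism.
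\end{rem}

\section{Curvature as a complete invariant of a subfactor}

We end by showing that, when $N$ and $\tN$ are factors, the existence of an isometry need not be assumed. The curvature at one point is enough to rebuild the product of $M$.

\begin{teo}\label{curv}
Let $N\subset M$ and $\tN\subset\tM$ be proper inclusions of II$_1$ factors, of arbitrary index. Suppose that a real linear bijection $T:\h\to\tH$ preserves $\|\ \|_2$ and $K$. Then there is a real isomorphism $\Psi$ of the inclusions. Unless $N$ is the fixed algebra of an automorphism of $M$ of order $3$, one can take $\Psi|_\h=T$ or $\Psi|_\h=-T$.
\end{teo}
\begin{proof}
{\it The bimodule.} By Lemma \ref{thick}(c), and Theorem \ref{corners} for $T$ and $T^{-1}$, the map $\theta$ is a bijection between the projections of $N$ and $\tN$ which preserves orthogonality in both directions. Here $\theta(0)=0$ and $\theta(1)=1$. So $\theta$ extends to a linear or conjugate-linear $*$-isomorphism $N\to\tN$. Replacing $\tM$ by its complex conjugate algebra changes neither $\tH$ nor $K$, so we may assume that $\theta$ is linear.

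Let $L_n$ and $R_n$ denote left and right multiplication by $n$. By (\ref{jordan}), linearity and continuity, $T$ intertwines $L_n+R_n$ with $L_{\theta(n)}+R_{\theta(n)}$ for all $n\in N$. Since
$$
[L_a+R_a,L_b+R_b]=L_{[a,b]}-R_{[a,b]},
$$
$T$ intertwines $L_n$ and $R_n$ separately when $n$ is a commutator. Commutators generate the algebra $N$, as one sees by writing $N$ as a $2\times2$ matrix algebra. Therefore
$$
T(axb)=\theta(a)T(x)\theta(b),\qquad a,b\in N,\ x\in\X.
$$

{\it The two products.} The bijection $\theta\oplus T:N\oplus\X\to\tN\oplus\tX$ preserves the involution, the trace and the inner product. Use it to transport the product of $\tM$ to a second product $\circ$ on $M$. The two products agree when one of the factors is in $N$. For $x,y\in\X$ and $n\in N$ we have $\tau(n(x\circ y))=\tau((nx)\circ y)=\tau(nxy)$. Hence
$$
xy=E(xy)+\mu(x,y),\qquad x\circ y=E(xy)+\mu'(x,y),
$$
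where $\mu$ and $\mu'$ take values in $\X$.

In the first expression for $R$ in (\ref{R}), the terms containing $E$ are thus the same for both products. So $\tau([x,y][z,w])$ is the same for both products, for all $x,y,z,w\in\X$. Fix a projection $f\ne0,1$ of $N$ and put $g=1-f$. Substituting $fx,yg,gz,wf$, we see that $\tau(fxygzw)$ is the same for both products. Substituting further $ax,yb,b'z,wa'$, with $a,a',b,b'\in N$, the same holds for $\tau(a'fa\,xy\,bgb'\,zw)$. Since $N$ is simple, $1$ is a finite sum of elements $a'fa$, and also of elements $bgb'$. It follows that $\tau(xyzw)$ is the same for both products, that is,
\begin{equation}\label{mu}
\tau\big(\mu(x,y)\mu(z,w)\big)=\tau\big(\mu'(x,y)\mu'(z,w)\big).
\end{equation}

Let $\bar\X$ be the closure of $\X$ in $L^2(M)$. We have $\mu(x,y)^*=\mu(y^*,x^*)$, and likewise for $\mu'$. So (\ref{mu}) gives a partial isometry $U$ of $\bar\X$ with $U\mu=\mu'$, whose initial space is the closed span of the values of $\mu$. It commutes with the involution and with both actions of $N$.

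{\it The operator $U$.} For $x\in\X$, let $\ell_x=\mu(x,\cdot)$ and $\ell'_x=\mu'(x,\cdot)$. These are bounded operators on $\bar\X$, with adjoints $\ell_{x^*}$ and $\ell'_{x^*}$. We have $\ell'_x=U\ell_x$ and $\ell_x=U^*\ell'_x$. Taking adjoints gives $\ell'_x=\ell_xU^*$ and $\ell_x=\ell'_xU$. Consequently
\begin{equation}\label{U}
U\ell_x=\ell_xU^*,\qquad U^*\ell_x=\ell_xU.
\end{equation}

We claim that a bounded operator $S$ on $\bar\X$ which commutes with all $\ell_x$ and with both actions of $N$ is a scalar. Let $p$ be the Jones projection. The algebra $M_1=\langle M,p\rangle$ is the commutant of the right action of $N$ on $L^2(M)$ \cite{jones}. Hence $(1-p)M_1(1-p)$ is a factor, and it contains $S$. Since $MpM$ spans a weakly dense subspace of $M_1$, this factor is the weakly closed span of the operators
$$
(1-p)xpy(1-p)=L_{E(xy)}+\ell_{\mu(x,y)}-\ell_x\ell_y,\qquad x,y\in\X,
$$
acting on $\bar\X$. So $S$ is central, which proves the claim.

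By (\ref{U}), the claim applies to $U^*U$ and to $U+U^*$. Thus either $U=0$, or $U$ is unitary and $U+U^*=2\cos\alpha$ for some real $\alpha$. If $U=0$, then $\mu=\mu'=0$ and $\theta\oplus T$ is an isomorphism. If $U=\pm1$, then $\mu'=\pm\mu$ and $\theta\oplus(\pm T)$ is an isomorphism.

{\it The remaining case.} Suppose that $\sin\alpha\ne0$, and put $J=(U-U^*)/(2\sin\alpha)$. Then $J^*=-J$, $J^2=-1$ and $U=e^{\alpha J}$. The operator $J$ commutes with the involution and with both actions of $N$. By (\ref{U}) it anticommutes with every $\ell_x$. Hence, for $x,y\in\X$, the following identities hold in $L^2(M)$:
$$
P((Jx)y)=P(x(Jy))=-J\mu(x,y),\qquad E((Jx)y)=-E(x(Jy)).
$$
Together with $(Jx)n=J(xn)$ for $n\in N$, they give $\|(Jx)m\|_2\le3\|x\|\,\|m\|_2$ for all $m\in M$. So $Jx\in M$, and $J$ leaves $\X$ invariant.

For real $\beta$, let $W_\beta$ be the $*$-preserving linear bijection of $M$ which equals $I$ on $N$ and $e^{\beta J}$ on $\X$. It is an $N$-bimodule map, and the identities above give
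\begin{equation}\label{W}
W_\beta(x)W_\beta(y)=E(xy)+e^{-2\beta J}\mu(x,y),\qquad x,y\in\X.
\end{equation}
On the other hand $W_\beta(x\circ y)=E(xy)+e^{(\alpha+\beta)J}\mu(x,y)$. Thus $W_{-\alpha/3}$ carries $\circ$ to the original product, and $(\theta\oplus T)W_{-\alpha/3}^{-1}$ is an isomorphism of the inclusions. Finally, by (\ref{W}), $W_{2\pi/3}$ is an automorphism of $M$ of order $3$ with fixed algebra $N$.
\end{proof}

\begin{rem}
The exceptional case does occur. If $N$ is the fixed algebra of an automorphism $\sigma$ of order $3$, put $J=(\sigma-\sigma^{-1})/\sqrt3$ on $\X$. Then (\ref{W}) holds, so every rotation $e^{\beta J}$ preserves $\|\ \|_2$ and $K$. However, $W_\beta$ is multiplicative only when $3\beta\in2\pi\mathbb Z$.
\end{rem}

Combining Theorem \ref{curv} with Remark \ref{local}, we obtain a local form of rigidity.

\begin{coro}
Let $N\subset M$ and $\tN\subset\tM$ be proper inclusions of II$_1$ factors. If some nonempty open subset of $(\oo,d)$ is isometric to an open subset of $(\tO,d)$, then the inclusions are isomorphic or anti-isomorphic.
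\end{coro}

\end{document}
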